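\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Expansions of arbitrary order in the free CLT]{Edgeworth-type expansions of arbitrary order\\ in the local and entropic free CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the density of a sum of free random variables to any order, on the whole line and with a sharp remainder. The summands need not be identically distributed, and only the moments that occur in the expansion are required. We deduce the free Berry--Esseen bound in total variation. For identically distributed summands we obtain expansions of all orders for the free entropy and the free Fisher information under a tail condition which is necessary and sufficient.
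\end{abstract}

\maketitle

\section{Introduction}

The law of a sum of free random variables is given by Voiculescu's free convolution \cite{Vo86,Ma92,BV93}, and normalized sums converge to the semicircle law; see \cite{HP,NS} for background. Unlike in the classical case, the densities converge as well, with no smoothness assumption on the summands \cite{BV95,Wa}. Chistyakov and G\"otze \cite{CG17} quantified this for identically distributed summands with four moments. They expanded the density up to the terms of order $1/n$ and derived the leading terms of the relative free entropy and free Fisher information.

Here their local theorem is extended to every order and to summands with different laws, and its remainder is replaced by a sharp one. We also identify the contribution of the tails of the summands to the entropy and to the Fisher information. This determines exactly when these two quantities have an Edgeworth-type expansion of a given order.

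Section~2 contains the results and a comparison with earlier work. Sections~3 and~4 collect auxiliary facts and construct the approximating measures. Section~5 bounds the subordination functions, and Section~6 expands the Cauchy transform of the sum. The local theorem is proved in Section~7. Sections~8, 9 and~10 treat the $L_1$ distance, the free entropy and the free Fisher information, and Section~11 proves the tail criterion.

\section{Results}

Let $\mu_w$ be the semicircle law, with density $p_w(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, and let $\kappa_l(\cdot)$ denote the $l$th free cumulant.

Fix an integer $m\ge2$. Let $\lambda_1,\dots,\lambda_n$ be probability measures on $\R$, and let $\xi_j$ be a random variable with law $\lambda_j$. Assume that
\begin{equation}\label{norm}
\E\xi_j=0,\qquad \E|\xi_j|^m<\infty,\qquad \sum_{j=1}^n\E\xi_j^2=1.
\end{equation}
Put $\lambda=\lambda_1\boxplus\dots\boxplus\lambda_n$ and
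\[
\psi(u)=\min\{|u|^m,|u|^{m+1}\},\qquad \ve_j=\E\psi(\xi_j),\qquad
\ve=\sum_{j}\ve_j,\qquad k_l=\sum_j\kappa_l(\lambda_j).
\]
Truncated Lyapunov fractions such as $\ve$ are familiar from the classical theory \cite[Chapters V, VI]{Pe}. Write $k=(k_3,\dots,k_m)$ and $|k|=|k_3|+\dots+|k_m|$.

The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $m$. In asymptotic statements about a fixed law or a fixed sequence of cumulants they may also depend on these data.

For small $|k|$ there is a compactly supported probability measure $\nu_k$ with free cumulants $0,1,k_3,\dots,k_m,0,0,\dots$. This was discovered by Bercovici and Voiculescu \cite{BV95}. We show in Section~4 that its density has the form
\begin{equation}\label{nu}
\frac1r\,p_w\Big(\frac{x-a}r\Big)V\Big(\frac{x-a}r\Big),\qquad |x-a|\le 2r .
\end{equation}
Here $a$, $r$ and the function $V$ depend analytically on $k$, and their Taylor coefficients are given by an explicit recursion. If $m=2$ or $k=0$, then $a=0$, $r=1$ and $V=1$.

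\begin{theorem}\label{main}
Assume \eqref{norm} and $\ve\le c$. Then $\nu_k$ exists, $\lambda$ has a density $p$, and
\begin{equation}\label{exp}
r\,p(a+rx)=p_w(x)V(x)+\rho(x),\qquad x\in\R,
\end{equation}
where the first term is read as $0$ for $|x|>2$. Almost everywhere,
\begin{align}
|\rho(x)|&\le \frac{C\ve}{4-x^2+\ve^{2/3}}, && |x|<2,\label{in}\\
0\le\rho(x)&\le \frac{C\sqrt\ve}{|x|^{(m-1)/2}\,(x^2-4+\ve^{2/3})^{1/4}}, && |x|>2.\label{out}
\end{align}
In particular $\|\rho\|_\infty\le C\ve^{1/3}$. Moreover,
\begin{equation}\label{L1}
\int_\R(1+x^2)|\rho(x)|\,dx\le C\ve .
\end{equation}
\end{theorem}

The order of \eqref{L1} is attained (Remark~\ref{L1sharp}). So are those of \eqref{in} and of the uniform bound:

\begin{proposition}\label{sharp}
Let $q>0$ and $Cq^{1/3}\le\vp_0\le c$. There are $n$ and compactly supported $\lambda_1=\dots=\lambda_n$ satisfying \eqref{norm} such that $\ve\asymp q$ and $\rho(2\cos\vp)\ge cq/\vp_0^2$ for almost all $\vp\in[\vp_0,2\vp_0]$.
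\end{proposition}

From now on $X$ has a fixed law $\mu$ with mean $0$ and variance $1$, and $\kappa_l=\kappa_l(\mu)$. When every $\lambda_j$ is the law of $X/\sqrt n$, we write $\mu_n$, $p_n$, $\eta_n$ for $\lambda$, $p$, $\ve$.

\begin{corollary}\label{iid}
Let $\E|X|^s<\infty$ for a real $s\ge2$, and let $m=\lfloor s\rfloor$. Then $\eta_n=o(n^{-(s-2)/2})$ and, for large $n$,
\[
r_np_n(a_n+r_nx)=p_w(x)\Big(1+\sum_{j=1}^{m-2}\frac{Q_j(x)}{n^{j/2}}\Big)+\rho_n(x),\qquad x\in\R,
\]
where $\rho_n$ satisfies \eqref{in}--\eqref{L1} with $\ve=\eta_n$. Here $a_n$ and $r_n$ are the Taylor polynomials of degree $m-2$ in $n^{-1/2}$ of
\[
a=\frac{\kappa_3}{\sqrt n}+\frac{\kappa_5-3\kappa_3\kappa_4+2\kappa_3^3}{n^{3/2}}+\cdots,\qquad
r=1+\frac{\kappa_4-\kappa_3^2}{2n}+\cdots,
\]
or any numbers within $O(n^{-(m-1)/2})$ of them. The polynomial $Q_j$ has degree at most $j$ and depends only on $\kappa_3,\dots,\kappa_{j+2}$. In particular $Q_1=-\kappa_3x$ and $Q_2=(2\kappa_3^2-\kappa_4)(x^2-1)$.
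\end{corollary}

For $s=4$ the main term agrees with that of \cite[Theorem 2.1]{CG17}. The remainder there has two parts. At distance $d$ from the edge, the first is bounded by $C\eta d^{-3/2}$ for $d\ge\sqrt\eta$ and by $C\sqrt{\eta/d}$ for $\eta\le d\le\sqrt\eta$, with some $\eta=o(1/n)$. The second has a small integral, but pointwise it is only shown to be bounded. The integrated error is $o(n^{-3/4})$. Corollary~\ref{iid} gives the bound $C\eta_n/(d+\eta_n^{2/3})$ with no second part, the uniform error $o(n^{-1/3})$ on $\R$, and the integrated error $o(1/n)$.

Formal expansions of all orders appear in \cite{CG13}. G\"otze and Reshetenko \cite{GR} proved expansions with error $O(n^{-2})$ on compact subintervals of $(-2,2)$, assuming nine moments and, for densities, a restriction on the support. They note that more moments give more terms on such intervals. For summands with different laws, Bercovici, Ho, Wang and Zhong \cite{BHWZ} proved convergence of the densities where the limit density is positive.

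Let $\|\cdot\|_{TV}$ be the total variation norm.

\begin{corollary}\label{TV}
{\rm(a)} Under \eqref{norm} with $m=2$ and $m=3$, respectively,
\begin{align}
\|\lambda-\mu_w\|_{TV}&\le C\sum_j\E\min\{\xi_j^2,|\xi_j|^3\},\label{BE}\\
\|\lambda-\mu_w\|_{TV}&\le C\Big|\sum_j\E\xi_j^3\Big|+C\sum_j\E\min\{|\xi_j|^3,\xi_j^4\}.\label{KS}
\end{align}
{\rm(b)} Let $\E|X|^s<\infty$, and suppose that $l\in[3,s]$ is the smallest index $l\ge3$ with $\kappa_l\ne0$. Then
\[
\int_\R|p_n-p_w|\,dx=\frac{2|\kappa_l|}{\pi n^{(l-2)/2}}+O(n^{-l/2})+o(n^{-(s-2)/2}).
\]
\end{corollary}

For the Kolmogorov distance, \eqref{BE} is the recent theorem of Maejima and Sakuma \cite{MS}, which improved \cite{CG08,Ne24,Ne25}. Next let $\xi_j=\theta_jX$, where $\E X^4<\infty$ and $(\theta_j)$ is uniform on the unit sphere. The means of $(\sum\theta_j^3)^2$ and $\sum\theta_j^4$ are at most $15/n^2$ and $3/n$, so the right side of \eqref{KS} has mean $O(1/n)$. This is a free version of the Klartag--Sodin theorem \cite{KlS} in total variation. Neufeld \cite{Ne24} obtained such a version in a pseudometric weaker than the Kolmogorov distance. Part (b) with $s=4$ improves the error $o(n^{-3/4})$ of \cite[Corollary 2.2]{CG17} to $o(1/n)$.

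We turn to Voiculescu's free entropy and free Fisher information \cite{Vo93}. For a law $\nu$ with mean $0$, variance $1$ and density $p_\nu$, the relative free entropy and the free Fisher information are
\[
D(\nu)=-\frac14-\iint\log|x-y|\,\nu(dx)\nu(dy),\qquad \Phi(\nu)=\frac{4\pi^2}3\int p_\nu^3\,dx .
\]
One has $D\ge0$ and $\Phi\ge1$, with equality at $\mu_w$ \cite{Vo93,HP}. Wang \cite{Wa} proved that $D(\mu_n)\to0$ and $\Phi(\mu_n)\to1$. Chistyakov and G\"otze \cite{CG17} showed that, when $\E X^4<\infty$,
\[
D(\mu_n)=\frac{\kappa_3^2}{6n}+o(1/n),\qquad \Phi(\mu_n)=1+\frac{\kappa_3^2}{n}+o(1/n),
\]
and they state the remainder $O(n^{-3/2})$ under six moments. Upper bounds in several variables are given in \cite{FN}. In the classical setting, expansions of all orders are due to Bobkov, Chistyakov and G\"otze \cite{BCG13,BCG14}.

Define $J_D(u)=J_\Phi(u)=0$ for $|u|\le1$, and
\[
J_D(u)=\tfrac12(u^2-u^{-2})-2\log|u|,\qquad J_\Phi(u)=(u-u^{-1})^2,\qquad |u|>1.
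\]
Up to a factor $2$, $J_D(u)$ is the contribution of an eigenvalue at $u+1/u$ to the Killip--Simon sum rule \cite{KiS}. Put
\[
\delta=|k|+\max_j\sum_{l=2}^m|\kappa_l(\lambda_j)|.
\]

\begin{theorem}\label{ent}
Under the assumptions of Theorem~\ref{main},
\begin{align}
D(\lambda)&=D(\nu_k)+\sum_j\E J_D(\xi_j)+O\big(\delta\ve+\ve^2\log(1/\ve)\big),\label{Dexp}\\
\Phi(\lambda)&=\Phi(\nu_k)+\sum_j\E J_\Phi(\xi_j)+O\big(\delta\ve+\ve^{5/3}\big).\label{Fexp}
\end{align}
Both remainders are $O(\ve^{1+1/m})$.
\end{theorem}

The Taylor series of $D(\nu_k)$ and $\Phi(\nu_k)$ define universal polynomials $D_j$ and $\Phi_j$ in $\kappa_3,\dots,\kappa_{2j+1}$ (Lemmas~\ref{Dnu} and~\ref{Fnu}). The first ones are
\begin{equation}\label{coef}
\begin{aligned}
D_1&=\tfrac16\kappa_3^2,&\qquad D_2&=\tfrac18\kappa_4^2-\tfrac12\kappa_3^2\kappa_4+\tfrac5{12}\kappa_3^4,\\
\Phi_1&=\kappa_3^2,& \Phi_2&=\kappa_4^2-5\kappa_3^2\kappa_4+5\kappa_3^4 .
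\end{aligned}
\end{equation}

\begin{theorem}\label{iff}
Let $s>2$ be real, let $N=\lfloor(s-2)/2\rfloor$, and let $\E|X|^{2N+1}<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\PP(|X|>x)=o(x^{-s})$ as $x\to\infty$;
\item[(ii)] $D(\mu_n)=\sum_{j=1}^ND_jn^{-j}+o(n^{-(s-2)/2})$;
\item[(iii)] $\Phi(\mu_n)=1+\sum_{j=1}^N\Phi_jn^{-j}+o(n^{-(s-2)/2})$.
\end{enumerate}
The same holds with $O$ in place of $o$ throughout. If $x^s\PP(|X|>x)\to\alpha\in(0,\infty)$, then the remainders in {\rm(ii)} and {\rm(iii)} are asymptotic to
\[
\frac{8\alpha}{s(s^2-4)}\,n^{-(s-2)/2}\qquad\text{and}\qquad\frac{8\alpha}{s^2-4}\,n^{-(s-2)/2}.
\]
\end{theorem}

The assumption $\E|X|^{2N+1}<\infty$ gives meaning to the coefficients. It follows from (i) and is automatic for $s<4$. Since $\E|X|^s<\infty$ implies (i), six moments give the second terms in \eqref{coef} with remainder $o(n^{-2})$. On the other hand, with four moments alone the remainder $o(1/n)$ of \cite{CG17} cannot be improved by any power of $n$.

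\section{Auxiliary results}

For a probability measure $\nu$ and $z$ in the upper half-plane $\CC^+$, let $G_\nu(z)=\int(z-u)^{-1}\nu(du)$ and $F_\nu=1/G_\nu$. We abbreviate $G=G_\lambda$, $F=F_\lambda$ and $v_j=\E\xi_j^2$. By Maassen \cite{Ma92}, $\lambda$ has mean $0$ and variance $1$, and there are nonnegative measures $\tau_j$ such that
\begin{equation}\label{tau}
F_{\lambda_j}(z)=z-\int\frac{\tau_j(du)}{z-u},\qquad \tau_j(\R)=v_j .
\end{equation}
We use subordination \cite{Vo93,Bi,BB} in the form given in \cite[Corollary 2.2]{CG11}.

\begin{proposition}
There are analytic maps $Z_j:\CC^+\to\CC^+$ with $\Im Z_j(z)\ge\Im z$ such that
\begin{equation}\label{sub}
G(z)=G_{\lambda_j}(Z_j(z))\quad(1\le j\le n),\qquad z=\sum_jZ_j(z)-(n-1)F(z).
\end{equation}
\end{proposition}

We also use the moment--cumulant formula \cite{NS}. For any sequence $(\varkappa_l)_{l\ge1}$, set $M_0=1$ and $M_l=\sum_\pi\prod_{B\in\pi}\varkappa_{|B|}$, where $\pi$ runs over the at most $4^l$ noncrossing partitions of $l$ points. Then the formal series $P(z)=\sum M_lz^{-l-1}$ and $K(u)=1/u+\sum\varkappa_lu^{l-1}$ satisfy $K(P(z))=z$. The free cumulants of a law are the numbers for which the $M_l$ are its moments. By induction and H\"older's inequality, $|\kappa_l(\lambda_j)|\le C\E|\xi_j|^l$ for $l\le m$.

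Put $b_j=(\E|\xi_j|^m)^{1/m}$ and $b=\max_jb_j$.

\begin{lemma}\label{small}
If $\ve\le1$, then
\[
b_j^{m+1}\le C\ve_j,\qquad \sum_j\E\min\{\xi_j^2,|\xi_j|^3\}\le2\ve^{1/(m-1)},\qquad \delta\le C\ve^{1/m}.
\]
\end{lemma}

\begin{proof}
Let $0<h\le1$ and $3\le l\le m$. Considering $|u|\le h$ and $|u|>h$ separately, we get
\begin{gather*}
|u|^m\le h^m+h^{-1}\psi(u),\qquad \min\{u^2,|u|^3\}\le hu^2+h^{2-m}\psi(u),\\
|u|^l\le h^{l-2}u^2+h^{l-m-1}\psi(u).
\end{gather*}
Take $h=\ve_j^{1/(m+1)}$ in the first inequality (the case $\ve_j=0$ is trivial) and $h=\ve^{1/(m-1)}$ in the others. This gives the first two claims and $|k|\le C\ve^{1/(m-1)}$. Finally, $|\kappa_l(\lambda_j)|\le Cb_j^2\le C\ve^{2/(m+1)}$ for $2\le l\le m$.
\end{proof}

Henceforth $\ve$ is below a sufficiently small constant, so that $b$ and $\delta$ are small too. Define
\[
K_j(u)=\frac1u+\sum_{l=2}^m\kappa_l(\lambda_j)u^{l-1},\qquad K(u)=\frac1u+u+\sum_{l=3}^mk_lu^{l-1}.
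\]
Then
\begin{equation}\label{add}
K(u)=\sum_jK_j(u)-\frac{n-1}u .
\end{equation}
Let $P_j(z)=\sum_lM_{jl}z^{-l-1}$ be the series associated with $K_j$. We have $M_{jl}=\E\xi_j^l$ for $l\le m$, and $|M_{jl}|\le(Cb_j)^l$ for all $l\ge1$. Hence the series converges for $|z|\ge1/4$, and there
\begin{equation}\label{P}
zP_j(z)=1+O(b^2),\qquad K_j(P_j(z))=z .
\end{equation}
For $z\in\CC^+$ with $|z|\ge1/4$ put
\begin{equation}\label{H}
H_j(z)=G_{\lambda_j}(z)-P_j(z)=\E\frac{\xi_j^{m+1}}{z^{m+1}(z-\xi_j)}-\sum_{l>m}\frac{M_{jl}}{z^{l+1}} .
\end{equation}

\begin{lemma}\label{Hb}
For these $z$, the last series is $O(\ve_j|z|^{-m-2})$, and $|H_j(z)|\le C\ve_j|z|^{-m}/\Im z$.
\end{lemma}

\begin{proof}
The first claim follows from $b_j^{m+1}\le C\ve_j$. For the second, note that $|u|^{m+1}=\psi(u)\max\{1,|u|\}$ and $\max\{1,|u|\}/|z-u|\le4|z|/\Im z$ for real $u$.
\end{proof}

\section{Measures with finitely many free cumulants}

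We construct $\nu_k$ through a Joukowski parametrization, a standard device for one-cut matrix models (see \cite{Ey}). These measures take the place of the free Meixner laws used in \cite{CG13,CG17}.

Let $\mathcal A$ be the Banach algebra of power series $f=\sum_{l\ge0}f_l\zeta^l$ with $\|f\|=\sum|f_l|4^l<\infty$. Define polynomials $U_l$ by $U_l(2\cos\vp)=\sin((l+1)\vp)/\sin\vp$. They are orthonormal with respect to $\mu_w$, and
\begin{equation}\label{U}
\int\frac{U_l(x)p_w(x)}{\zeta+\zeta^{-1}-x}\,dx=\zeta^{l+1},\qquad0<|\zeta|<1 .
\end{equation}

\begin{proposition}\label{model}
For $|k|\le c$ there are real numbers $a,r$ and a series $f\in\mathcal A$ with real coefficients, analytic in $k$ and equal to $0,1,1$ at $k=0$, such that $\gamma(\zeta)=\zeta f(\zeta)$ satisfies
\begin{equation}\label{Jou}
K(\gamma(\zeta))=a+r(\zeta+\zeta^{-1}),\qquad 0<|\zeta|\le4 .
\end{equation}
Put $\beta_l=rf_l$ and $V=\sum_l\beta_lU_l$. Then $\beta_0=1$, and \eqref{nu} is the density of a probability measure $\nu_k$ with free cumulants $0,1,k_3,\dots,k_m,0,\dots$. Moreover,
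\begin{gather}
G_{\nu_k}\big(a+r(\zeta+\zeta^{-1})\big)=\gamma(\zeta),\qquad0<|\zeta|<1,\label{Gnu}\\
|\gamma(\zeta)-\gamma(\zeta')-(\zeta-\zeta')|\le C|k|\,|\zeta-\zeta'|,\qquad|\zeta|,|\zeta'|\le3 .\label{lip}
\end{gather}
\end{proposition}

\begin{proof}
Equation \eqref{Jou} reads
\begin{equation}\label{feq}
\frac1f+\zeta^2f+\sum_{l=3}^mk_l\zeta^lf^{l-1}-a\zeta-r(1+\zeta^2)=0 .
\end{equation}
The left side is an analytic $\mathcal A$-valued function of $(f,a,r,k)$ near $(1,0,1,0)$, and it vanishes at that point. Its derivative there with respect to $(f,a,r)$ is
\[
(\dot f,\dot a,\dot r)\mapsto(\zeta^2-1)\dot f-\dot a\zeta-\dot r(1+\zeta^2).
\]
This map is a bijection onto $\mathcal A$. Indeed, the values of the image at $\pm1$ determine $\dot a$ and $\dot r$. If $u\in\mathcal A$ vanishes at $\pm1$, then $u/(\zeta^2-1)$ has coefficients $\sum_{j\ge1}u_{l+2j}$ and so belongs to $\mathcal A$. The analytic implicit function theorem now gives $f,a,r$. They are real for real $k$ by uniqueness.

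The bound $\|f-1\|\le C|k|$ gives \eqref{lip}. It also shows that $V$ is analytic, with $V=1+O(|k|)$, on a fixed complex neighbourhood of $[-3,3]$. Setting $\zeta=0$ in \eqref{feq} gives $\beta_0=1$. Hence $p_wV$ is a probability density. Formula \eqref{Gnu} follows from \eqref{U}. Thus $K(G_{\nu_k}(z))=z$, which identifies the cumulants.
\end{proof}

\begin{lemma}\label{taylor}
Let $k_l=\kappa_lh^{l-2}$ with fixed real $\kappa_3,\dots,\kappa_m$, and read $\kappa_l$ as $0$ for $l>m$. The coefficients $f^{(j)},a^{(j)},r^{(j)}$ of $h^j$ in $f,a,r$ are universal polynomials in $\kappa_3,\dots,\kappa_{j+2}$, and $f^{(j)}$ is a polynomial of degree at most $j$ in $\zeta$. In particular $\sum_{l\ge j}|\beta_l|4^l=O(|h|^j)$ for each fixed $j$. Up to terms $O(h^4)$,
\begin{equation}\label{beta}
\begin{aligned}
a&=\kappa_3h+(\kappa_5-3\kappa_3\kappa_4+2\kappa_3^3)h^3,&\quad r&=1+\tfrac12(\kappa_4-\kappa_3^2)h^2,\\
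\beta_1&=-\kappa_3h-(\kappa_5-\tfrac72\kappa_3\kappa_4+\tfrac52\kappa_3^3)h^3,&\beta_2&=(2\kappa_3^2-\kappa_4)h^2,\\
\beta_3&=-(\kappa_5-5\kappa_3\kappa_4+5\kappa_3^3)h^3 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge1$, the coefficient of $h^j$ in \eqref{feq} gives
\[
(\zeta^2-1)f^{(j)}+u^{(j)}=a^{(j)}\zeta+r^{(j)}(1+\zeta^2).
\]
Here $u^{(j)}$ is a polynomial in $\zeta$, $f^{(1)},\dots,f^{(j-1)}$ and $\kappa_3,\dots,\kappa_{j+2}$. By induction its degree in $\zeta$ is at most $j+2$. We find $a^{(j)}$ and $r^{(j)}$ by setting $\zeta=\pm1$, and then $f^{(j)}$ by division. The first cases are
\begin{align*}
u^{(1)}&=\kappa_3\zeta^3,\qquad u^{(2)}=(f^{(1)})^2+2\kappa_3\zeta^3f^{(1)}+\kappa_4\zeta^4,\\
u^{(3)}&=2f^{(1)}f^{(2)}-(f^{(1)})^3+\kappa_3\zeta^3\big(2f^{(2)}+(f^{(1)})^2\big)+3\kappa_4\zeta^4f^{(1)}+\kappa_5\zeta^5 .
\end{align*}
They give the stated values of $a$ and $r$, together with
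\begin{align*}
f^{(1)}&=-\kappa_3\zeta,\qquad f^{(2)}=\tfrac12(\kappa_3^2-\kappa_4)+(2\kappa_3^2-\kappa_4)\zeta^2,\\
f^{(3)}&=-(\kappa_5-4\kappa_3\kappa_4+3\kappa_3^3)\zeta-(\kappa_5-5\kappa_3\kappa_4+5\kappa_3^3)\zeta^3 .
\end{align*}
Multiplying by $r$ we obtain the $\beta_l$.
\end{proof}

Replacing $h$ by $-h$ changes the signs of the odd cumulants, and so reflects $\nu_k$ about the origin.

\section{Bounds for the subordination functions}

For identical summands, a lower bound for $|Z_j|$ is given in \cite[Lemma 3.5]{CG17}. The next lemma covers arbitrary summands and also bounds $\Im Z_j$ from below. It allows us to work near the real axis without truncating the $\lambda_j$.

\begin{lemma}\label{apriori}
For all $z\in\CC^+$ and all $j$,
\[
|G|\le\tfrac53,\qquad|Z_j|\ge\tfrac12,\qquad|Z_j|\asymp|F|\asymp1+|z|,\qquad\Im Z_j\ge c\,(\Im z+|\Im G|).
\]
\end{lemma}

\begin{proof}
Fix $z$ and put $A_j=\int|Z_j-u|^{-2}\tau_j(du)$. By \eqref{tau}, \eqref{sub} and the Cauchy--Schwarz inequality,
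\begin{equation}\label{A}
\Im F=(1+A_j)\Im Z_j,\qquad|Z_j-F|\le\sqrt{v_jA_j},\qquad z-F=\sum_j(Z_j-F).
\end{equation}
Taking imaginary parts in the last identity, we get
\[
\sum_j\frac{A_j}{1+A_j}=1-\frac{\Im z}{\Im F}<1 .
\]
Number the summands so that $A_1$ is the largest of the $A_j$. For $j\ge2$ we then have $A_j<1$, and hence $|Z_j|\le|F|+b$. Furthermore,
\begin{equation}\label{Aup}
\sum_{j\ge2}A_j\le2\sum_{j\ge2}\frac{A_j}{1+A_j}<\frac2{1+A_1}.
\end{equation}

To bound this sum from below, let $e_j=\int(1+16u^2)^{-1}\tau_j(du)$, so that $\Im F_{\lambda_j}(i/4)=\frac14+4e_j$. At $z_0=i/4$ we have
\[
G_{\lambda_j}(z_0)=z_0^{-1}+v_jz_0^{-3}+O\big(\E\min\{\xi_j^2,|\xi_j|^3\}\big).
\]
Taking reciprocals gives $e_j=v_j+O(v_j^2+\E\min\{\xi_j^2,|\xi_j|^3\})$. Since $e_j\le v_j\le b^2$, Lemma~\ref{small} yields $\sum_{j\ge2}e_j\ge0.99$. The inequality $|Z_j-u|^2\le(|Z_j|^2+\frac1{16})(1+16u^2)$ now gives
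\[
\sum_{j\ge2}A_j\ge\frac{0.99}{(|F|+b)^2+1/16}.
\]
Together with \eqref{Aup}, this shows that
\[
(|F|+b)^2+\tfrac1{16}\ge0.495\,(1+A_1).
\]
As $b$ is small, it follows that $|F|\ge3/5$ and that $1+A_j\le C|F|^2$ for every $j$.

By \eqref{A}, $|Z_j-F|\le Cb|F|$. Hence $|Z_j|\ge1/2$ and $|Z_j|\asymp|F|$. Also
\[
|z-F|\le Cb|F|+\sum_{j\ge2}\sqrt{v_jA_j}\le Cb|F|+\sqrt2,
\]
so $|F|\asymp1+|z|$. Finally, $\Im Z_j=\Im F/(1+A_j)\ge c\,\Im F/|F|^2=c|\Im G|$, and $\Im Z_j\ge\Im z$.
\end{proof}

\section{Local expansion of the Cauchy transform}

Parametrize $\CC^+$ by the lower half of the unit disc:
\[
z=a+r(\zeta+\zeta^{-1}),\qquad\zeta=te^{-i\vp},\quad0<t<1,\quad0<\vp<\pi,\qquad\sigma:=\sin\vp .
\]
Then $\Im z=r(t^{-1}-t)\sigma$ and $1+|z|\asymp1/t$. Put $g=G_{\nu_k}(z)=\gamma(\zeta)$.

Taking $\zeta'=\bar\zeta$ in \eqref{lip} shows that $\gamma$ multiplies imaginary parts by a factor $1+O(|k|)$ on the disc of radius $3$. Since $|G|\le5/3$, Rouch\'e's theorem gives a unique $\omega$ with $|\omega|<2$ and $\gamma(\omega)=G(z)$. It is a Lipschitz function of $G(z)$. Put $y=-\Im\omega>0$. By Lemma~\ref{apriori} and \eqref{P},
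\begin{equation}\label{sizes}
|g|\asymp|G|\asymp|\omega|\asymp|P_j(Z_j)|\asymp|Z_j|^{-1}\asymp t,\qquad\Im Z_j\ge c(y+\Im z).
\end{equation}

Write $K[u,v]=(K(u)-K(v))/(u-v)$, with $K[u,u]=K'(u)$, and similarly for $K_j$. Each of these divided differences equals $-1/(uv)$ plus a polynomial with bounded coefficients.

\begin{lemma}
For all $z\in\CC^+$,
\begin{gather}
K(G)-K(g)=\sum_jK_j[P_j(Z_j),G]\,H_j(Z_j),\label{id}\\
(y+\Im z)\,|\omega-\zeta|\,|\omega-\zeta^{-1}|\le C\ve\,t^{m-1}.\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
We have $K(g)=z$. By \eqref{sub} and \eqref{add}, $K(G)-z=\sum_j(K_j(G)-Z_j)$. Since $Z_j=K_j(P_j(Z_j))$ and $G-P_j(Z_j)=H_j(Z_j)$, this is \eqref{id}. By \eqref{Jou}, the left side of \eqref{id} equals $r(\omega-\zeta)(\omega-\zeta^{-1})/\omega$. By \eqref{sizes} and Lemma~\ref{Hb}, the right side is $O(\ve t^{m-2}/(y+\Im z))$.
\end{proof}

Put $T_j(z)=K_j(g(z))$. Then $T_j=1/g+O(\delta t)$ and $\Im T_j=|\Im g|\,(|g|^{-2}+O(\delta))$, so
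\begin{equation}\label{T}
|T_j|\ge\tfrac12,\qquad|T_j|\asymp1/t,\qquad\Im T_j\ge c\sigma/t .
\end{equation}
In the next proof the correct root is selected by connectedness, as is usual for perturbed semicircle equations; compare \cite{CG13,MS}.

\begin{proposition}\label{lin}
There is a constant $M$ such that, in the sector $\sigma\ge M\ve^{1/3}$,
\begin{gather}
|G-g|\le C\ve t^3\sigma^{-2},\label{first}\\
G-g=\sum_jT_j'(z)H_j(T_j(z))+O(\ve^2t^3\sigma^{-5}).\label{second}
\end{gather}
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $M$. Comparing imaginary parts gives
\[
|\omega-\zeta^{-1}|\ge\sigma/t,\qquad|\omega-\zeta|\ge|y-t\sigma| .
\]
If $y=t\sigma/2$ at a point of the sector, then \eqref{cubic} gives $t\sigma^3/4\le C\ve t$. This is impossible for large $M$. When $\vp=\pi/2$ and $t\to0$, both $zG$ and $zg$ tend to $1$, so $\omega/\zeta\to1$. The sector is connected, and therefore $y>t\sigma/2$ throughout it. Thus $y+\Im z\ge c\sigma/t$, and \eqref{first} follows from \eqref{cubic} and \eqref{lip}.

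Put $\theta=\ve/\sigma^2$, so that $\theta/\sigma\le M^{-3}$. Lemma~\ref{Hb} now gives $|H_j(Z_j)|\le C\ve_jt^3/\sigma$. Hence both $G$ and $P_j(Z_j)=G-H_j(Z_j)$ equal $g+O(\theta t)$. It follows that
\begin{gather*}
Z_j-T_j=K_j(P_j(Z_j))-K_j(g)=O(\theta/t),\\
K_j[P_j(Z_j),G]=K_j'(g)+O(\theta t^{-2}),\qquad K[G,g]=K'(g)+O(\theta t^{-2}).
\end{gather*}
Differentiating \eqref{Jou} gives $|K'(g)|\ge c|1-\zeta^{-2}|\ge c\sigma t^{-2}$. Also $|K_j'(g)|\le Ct^{-2}$ and $T_j'=K_j'(g)/K'(g)$. For large $M$ we conclude that
\begin{equation}\label{ratio}
\frac{K_j[P_j(Z_j),G]}{K[G,g]}=T_j'+O(\theta\sigma^{-2}),\qquad|T_j'|\le C/\sigma .
\end{equation}
By \eqref{T} and Lemma~\ref{Hb}, $|H_j|\le C\ve_jt^3/\sigma$ on a disc of radius $c\sigma/t$ about $T_j$. For large $M$, the point $Z_j$ lies in the concentric disc of half that radius. Cauchy's estimate gives
\[
H_j(Z_j)=H_j(T_j)+O(\ve_jt^3\theta\sigma^{-2}).
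\]
Divide \eqref{id} by $K[G,g]$ and insert this relation and \eqref{ratio}. The total error is $O(\ve t^3\theta\sigma^{-3})$, which proves \eqref{second}.
\end{proof}

We fix this $M$ and assume that $M\ve^{1/3}<1/2$.

\section{Proof of Theorem~\ref{main}}

The measure $\nu_k$ exists by Lemma~\ref{small} and Proposition~\ref{model}. Since $G$ is bounded, it has nontangential limits almost everywhere, and $\lambda$ has the bounded density $p=-\Im G/\pi$. The estimates of Section~6 pass to these limits. At $z=a+rx$ we have
\[
\rho(x)=-\frac r\pi\Im(G-g),\qquad rp(a+rx)\le Cy .
\]

\emph{Pointwise bounds.} Let $x=2\cos\vp$, so that $t=1$ and $4-x^2=4\sigma^2$. If $\sigma\ge M\ve^{1/3}$, then \eqref{in} follows from \eqref{first}. Otherwise we use $y|y-\sigma|(y+\sigma)\le C\ve$, a consequence of \eqref{cubic}. It gives $y\le C\ve^{1/3}$. Since also $p_wV\le C\sigma\le C\ve^{1/3}$, \eqref{in} holds again.

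Let $|x|>2$. Then $\rho(x)=rp(a+rx)\ge0$, the point $\zeta$ is real, and $t\le2/|x|$. Both $|\omega-\zeta|$ and $|\omega-\zeta^{-1}|$ are at least $y$, and their sum is at least $|\zeta-\zeta^{-1}|=\sqrt{x^2-4}$. Hence \eqref{cubic} gives
\[
y^2\big(y+\sqrt{x^2-4}\big)\le C\ve|x|^{1-m},
\]
and \eqref{out} follows.

\emph{The integral bound.} Integrating \eqref{in} would lose a logarithm, so we use \eqref{second}. Put $\Gamma_j(\vp)=K_j(\gamma(e^{-i\vp}))$, the boundary value of $T_j$. Since $dz=-2r\sigma\,d\vp$ on the boundary,
\begin{equation}\label{rho}
\rho(2\cos\vp)=\frac1{2\pi\sigma}\sum_j\Im\big(\Gamma_j'(\vp)H_j(\Gamma_j(\vp))\big)+O(\ve^2\sigma^{-5}),\qquad\sigma\ge M\ve^{1/3}.
\end{equation}
As a periodic function, $\Gamma_j(\vp)=e^{i\vp}+O(\delta)$ in the $C^2$ norm. So $\Gamma_j$ is a closed strictly convex curve, and it meets any line at most twice. By \eqref{T} it lies in $\CC^+$ for $0<\vp<\pi$. For real $u$, the function $\arg(\Gamma_j(\vp)-u)\in(0,\pi)$ therefore takes each value at most twice on this interval. Its total variation is thus
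\[
\int_0^\pi\Big|\Im\frac{\Gamma_j'}{\Gamma_j-u}\Big|\,d\vp\le2\pi .
\]
On $\Gamma_j$, the kernel in \eqref{H},
\[
\frac{u^{m+1}}{z^{m+1}(z-u)}=\frac1{z-u}-\sum_{l=0}^m\frac{u^l}{z^{l+1}},
\]
is $O(|u|^{m+1})$ for $|u|\le1/4$ and equals $(z-u)^{-1}+O(|u|^m)$ for $|u|>1/4$. By Fubini's theorem and Lemma~\ref{Hb},
\[
\int_0^\pi\big|\Im\big(\Gamma_j'H_j(\Gamma_j)\big)\big|\,d\vp\le C\ve_j .
\]
Now integrate the absolute value of \eqref{rho} against $|dx|=2\sigma\,d\vp$. The sum contributes $O(\ve)$, and so does the error term, because $\int_{\sigma\ge M\ve^{1/3}}\sigma^{-4}d\vp\le C/\ve$. The rest of $[-2,2]$ has length $O(\ve^{2/3})$, and $|\rho|\le C\ve^{1/3}$ there. Hence $\int_{-2}^2|\rho|\le C\ve$.

The laws $\lambda$ and $\nu_k$ have the same mean and variance, so $\int(1+x^2)\rho\,dx=0$. As $\rho\ge0$ outside $[-2,2]$,
\[
\int_{|x|>2}(1+x^2)|\rho|\,dx\le5\int_{-2}^2|\rho|\,dx .
\]
This proves \eqref{L1} and the theorem.\qed

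\begin{proof}[Proof of Proposition~\ref{sharp}]
Take $u=1-\vp_0$ and $n\ge q^{-2}$. Let $\xi_j$ be symmetric, with $|\xi_j|=u$ with probability $q/n$ and $\xi_j^2=(1-qu^2)/(n-q)$ otherwise. Then \eqref{norm} holds, $\ve\asymp q$ and $\delta\le Cq$. By \eqref{H},
\[
nH_1(z)=\frac q{2(z-u)}+O(q),\qquad z\in\CC^+,\quad|z-1|\le1/4 .
\]
For $\vp_0\le\vp\le2\vp_0$ we have $\Gamma_1-u=\vp_0+i\vp+O(\vp_0^2)$ and $\Gamma_1'=i+O(\vp_0)$. Therefore
\[
\Im\frac{\Gamma_1'}{\Gamma_1-u}=\frac{\vp_0}{\vp_0^2+\vp^2}+O(1)\ge\frac1{5\vp_0}-C .
\]
By \eqref{rho}, $\rho(2\cos\vp)\ge q\vp_0^{-2}\,(c-C\vp_0-Cq\vp_0^{-3})$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iid}]
Put $h=n^{-1/2}$, so that $k_l=\kappa_lh^{l-2}$. By dominated convergence,
\[
\eta_n\le h^{s-2}\,\E\big[|X|^s\min\{1,h|X|\}^{m+1-s}\big]=o(h^{s-2}).
\]
Since $b_j\ge h$, Lemma~\ref{small} gives $h^{m-1}\le C\eta_n$. Let $Q_j$ be the coefficient of $h^j$ in $V$. By Lemma~\ref{taylor}, $Q_j$ has the stated form, and $V=1+\sum_{j=1}^{m-2}Q_jh^j+O(\eta_n)$ on $[-2,2]$. Likewise $a_n-a=O(\eta_n)$ and $r_n-r=O(\eta_n)$.

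Apply \eqref{exp} at $x'=(a_n+r_nx-a)/r=x+O(\eta_n(1+|x|))$. If $\big||x|-2\big|\le\eta_n^{2/3}$, then the density and the main term are both $O(\eta_n^{1/3})$. This suffices for all three bounds on that set. Otherwise $4-x'^2$ and $4-x^2$ have the same sign and are comparable, and
\[
\rho_n(x)=\frac{r_n}r\rho(x')+O\Big(\frac{\eta_n}{\sqrt{4-x^2}}\Big)\mathbf 1_{\{|x|<2\}} .
\]
Each term satisfies the required bounds.
\end{proof}

\section{Asymptotic expansion of the $L_1$ distance}

We prove Corollary~\ref{TV}. Part (a) is trivial if $\ve>c$. Otherwise $\|\lambda-\nu_k\|_{TV}\le C\ve$ by \eqref{L1}. Also $\|\nu_k-\mu_w\|_{TV}\le C|k|$, because $a$, $r-1$ and $V-1$ are $O(|k|)$ and $p_w$ has bounded variation and compact support. The cases $m=2$ and $m=3$ give \eqref{BE} and \eqref{KS}.

For (b), let $m=\lfloor s\rfloor$, and let $\tilde p(x,h)$ be the density of $\nu_k$ with $k_j=\kappa_jh^{j-2}$. By \eqref{L1} and the bound on $\eta_n$, it is enough to show that
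\begin{equation}\label{L1nu}
\int|\tilde p(x,h)-p_w(x)|\,dx=\frac2\pi|\kappa_l|\,|h|^{l-2}+O(|h|^l).
\end{equation}
Fix $x=2\cos\vp\in(-2,2)$. Solving $K(g)=x$ near $g=e^{-i\vp}$ gives
\[
g=e^{-i\vp}+\kappa_lh^{l-2}\frac{e^{-il\vp}}{2i\sin\vp}+O(h^{l-1}),\qquad
\tilde p-p_w=\kappa_lh^{l-2}\frac{\cos l\vp}{2\pi\sin\vp}+O(h^{l-1}).
\]

Put $x'=(x-a)/r$ and $S(x,h)=r^{-2}(4-x'^2)V(x')^2$. Then $2\pi\tilde p=\sqrt{S_+}$ on $[-3,3]$. We can write $S=4-x^2+h^{l-2}S_1(x,h)$ with $S_1$ analytic near $[-3,3]\times\{0\}$. The preceding display gives $S_1(2\cos\vp,0)=4\kappa_l\cos l\vp$, so $S_1(\cdot,0)$ is a multiple of a Chebyshev polynomial. For small $h$, the function $S_1(\cdot,h)$ therefore has exactly $l$ zeros $x_1(h)<\dots<x_l(h)$ in $[-3,3]$. They are simple, analytic in $h$, and lie in $(-2,2)$.

Wherever $\tilde p-p_w$ is nonzero, it has the sign of $h^{l-2}S_1$. Hence
\[
\int|\tilde p-p_w|\,dx=2\Big|\sum_{j=1}^l(-1)^jW(x_j(h),h)\Big|,\qquad W(x,h)=\int_{-2}^{x'}p_wV-\int_{-2}^xp_w .
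\]
Near $(-2,2)\times\{0\}$ we have $W=h^{l-2}W_1$ with $W_1$ analytic. The definition of $W$ shows that $W_1(x,0)\to0$ as $x\to-2$. Since $\partial_xW=\tilde p-p_w$, we get $W_1(2\cos\vp,0)=-\kappa_l\sin(l\vp)/(\pi l)$. At the zeros of $\cos l\vp$, the values of $\sin l\vp$ are alternately $1$ and $-1$.

Thus $|h|^{2-l}\int|\tilde p-p_w|\,dx$ extends analytically to $h=0$, with value $2|\kappa_l|/\pi$. By reflection it is even in $h$. This proves \eqref{L1nu}.\qed

\section{Asymptotic expansion of the free entropy}

We take logarithms with argument in $[0,\pi]$. The function
\[
L(z)=\int\log(z-u)\rho(u)\,du
\]
is continuous on $\CC^+\cup\R$. For $z\in\CC^+$ with $|z|\ge1/4$ put
\[
\ell(z,u)=\log(z-u)-\log z+\sum_{l=1}^m\frac{u^l}{lz^l},\qquad
\Lambda_j(z)=\E\ell(z,\xi_j)+\sum_{l>m}\frac{M_{jl}}{lz^l},
\]
and let $\Lambda=\sum_j\Lambda_j$. Then $\Lambda_j'=H_j$. Both $L$ and $\Lambda_j$ tend to $0$ as $z\to\infty$ nontangentially.

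\begin{lemma}\label{pot}
For $x\in\R$ and $0<\vp<\pi$,
\begin{equation}\label{crude}
\begin{aligned}
|L(x)|&\le C\ve\,(\log(1/\ve)+|x|),&\qquad|\Im L(x)|&\le C\ve,\\
|\Lambda(e^{i\vp})|&\le C\ve\log(2/\sigma),&|\Im\Lambda(e^{i\vp})|&\le C\ve .
\end{aligned}
\end{equation}
If $\sigma\ge M\ve^{1/3}$, then
\begin{equation}\label{fine}
L(2\cos\vp)=\Lambda(e^{i\vp})+O(\delta\ve\sigma^{-1}+\ve^2\sigma^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
To bound $L(x)$, use $|\rho|\le C$ where $|x-u|\le\ve$, and \eqref{L1} elsewhere. The bound on $\Im L$ is immediate from \eqref{L1}. For $|u|\le1/2$ we have $\ell(e^{i\vp},u)=O(|u|^{m+1})$. For $|u|>1/2$ we use $\sigma\le|e^{i\vp}-u|\le1+|u|$ and obtain $|\ell|\le C|u|^m\log(2/\sigma)$ and $|\Im\ell|\le C|u|^m$. The series in $\Lambda_j$ is $O(\ve_j)$. This proves \eqref{crude}.

By \eqref{second}, the function $L((z-a)/r)-\sum_j\Lambda_j(T_j(z))$ has derivative $O(\ve^2t^3\sigma^{-5})$ in the sector. Integrate it from $\zeta=0$ along the ray $\vp=\pi/2$, and then along the circle $|\zeta|=t$. On the ray $|dz|\le Ct^{-2}dt$. On the circle $|dz|/d\vp\to2r\sigma$ as $t\uparrow1$. In this limit we get
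\[
L(2\cos\vp)=\sum_j\Lambda_j(\Gamma_j(\vp))+O(\ve^2\sigma^{-3}).
\]
The segment from $\Gamma_j(\vp)$ to $e^{i\vp}$ has length $O(\delta)$. On it $|H_j|\le C\ve_j/\sigma$, by \eqref{T} and Lemma~\ref{Hb}. This gives \eqref{fine}.
\end{proof}

\begin{proof}[Proof of \eqref{Dexp}]
Change variables by $x\mapsto a+rx$ in both logarithmic energies. The terms $\log r$ cancel, and
\[
D(\lambda)-D(\nu_k)=-2\int\Re L\cdot p_wV\,dx-\int\Re L\cdot\rho\,dx .
\]
The last integral is $O(\ve^2\log(1/\ve))$ by \eqref{crude} and \eqref{L1}. In the first, put $x=2\cos\vp$, so that $p_w\,|dx|=\frac2\pi\sigma^2d\vp$. Replace $L(2\cos\vp)$ by $\Lambda(e^{i\vp})$, using \eqref{fine} for $\sigma\ge M\ve^{1/3}$ and \eqref{crude} otherwise. Then replace $V=1+O(\delta)$ by $1$, using \eqref{crude}. We obtain
\[
D(\lambda)-D(\nu_k)=-\frac4\pi\int_0^\pi\Re\Lambda(e^{i\vp})\sin^2\vp\,d\vp+O\big(\delta\ve+\ve^2\log(1/\ve)\big).
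\]

In $L_2(0,\pi)$ we have the expansions
\begin{equation}\label{four}
\ell(e^{i\vp},u)=
\begin{cases}
-\displaystyle\sum_{l>m}\frac{u^le^{-il\vp}}l,&|u|\le1,\\[3ex]
\log(-u)-i\vp-\displaystyle\sum_{l\ge1}\frac{e^{il\vp}}{lu^l}+\sum_{l=1}^m\frac{u^le^{-il\vp}}l,&|u|>1.
\end{cases}
\end{equation}
The function $\sin^2\vp$ is orthogonal to $\cos l\vp$ unless $l=0$ or $l=2$. Since $m\ge2$, neither the series in $\Lambda_j$ nor the case $|u|\le1$ contributes. For $|u|>1$ the contribution is
\[
-\frac4\pi\int_0^\pi\Big(\log|u|+\frac{u^2-u^{-2}}2\cos2\vp\Big)\sin^2\vp\,d\vp=J_D(u).
\]
Taking expectations proves \eqref{Dexp}.
\end{proof}

\begin{lemma}\label{Dnu}
In the setting of Lemma~\ref{taylor}, $D(\nu_k)=\sum_{j\ge1}D_jh^{2j}$ for small $h$. Here $D_j$ is a polynomial in $\kappa_3,\dots,\kappa_{2j+1}$ which does not depend on $m$, and $D_1,D_2$ are given by \eqref{coef}.
\end{lemma}

\begin{proof}
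We use the classical expansion, often attributed to Haagerup in this context,
\[
\log|2\cos\vp-2\cos\vp'|=-2\sum_{l\ge1}\frac{\cos l\vp\,\cos l\vp'}l .
\]
Under the density $p_wV$, with $x=2\cos\vp$, the mean of $\cos l\vp$ is $(\beta_l-\beta_{l-2})/2$ for $l\ge1$, where $\beta_{-1}=0$. The variance of $x$ is $r^{-2}=1+\beta_2-\beta_1^2$. Hence
\begin{equation}\label{Dform}
D(\nu_k)=-\frac14+\frac12\log(1+\beta_2-\beta_1^2)+\sum_{l\ge1}\frac{(\beta_l-\beta_{l-2})^2}{2l}.
\end{equation}
This function of $k$ is analytic and nonnegative, and it vanishes at $0$. So its Taylor series has no linear terms. Give $k_l$ the weight $l-2$. By reflection only monomials of even weight occur, and a nonlinear monomial of weight $2j$ involves only $k_3,\dots,k_{2j+1}$. Setting $k_m=0$ gives the corresponding function for $m-1$, so the coefficients do not depend on $m$.

Finally, \eqref{Dform} and Lemma~\ref{taylor} give
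\[
D(\nu_k)=\tfrac16(\beta_3-\beta_1)^2+\tfrac18\beta_2^2+\tfrac12\beta_1^2\beta_2-\tfrac14\beta_1^4+O(h^6).
\]
Inserting \eqref{beta} yields $D_1$ and $D_2$.
\end{proof}

\section{Asymptotic expansion of the free Fisher information}

\begin{proof}[Proof of \eqref{Fexp}]
By \eqref{exp},
\[
\Phi(\lambda)-\Phi(\nu_k)=\frac{4\pi^2}{3r^2}\int\big(3p_w^2V^2\rho+3p_wV\rho^2+\rho^3\big)\,dx .
\]
Theorem~\ref{main} gives $p_w|\rho|+\rho^2\le C\ve^{2/3}$ and $\int|\rho|\le C\ve$. So the last two terms contribute $O(\ve^{5/3})$. Also $4\pi^2r^{-2}p_w^2V^2=(4-x^2)_++O(\delta)$. Thus
\[
\Phi(\lambda)-\Phi(\nu_k)=\int_{-2}^2(4-x^2)\rho\,dx+O(\delta\ve+\ve^{5/3}).
\]
Since $\Im L(x)=\pi\int_x^\infty\rho$, integration by parts and Lemma~\ref{pot} give
\begin{align*}
\int_{-2}^2(4-x^2)\rho\,dx&=-\frac4\pi\int_0^\pi\Im L(2\cos\vp)\sin2\vp\,d\vp\\
&=-\frac4\pi\int_0^\pi\Im\Lambda(e^{i\vp})\sin2\vp\,d\vp+O(\delta\ve+\ve^{5/3}).
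\end{align*}
As before, the series in $\Lambda_j$ and the case $|u|\le1$ of \eqref{four} contribute nothing. For $|u|>1$ the contribution is
\[
\frac4\pi\int_0^\pi\Big(\vp+\frac{u^2+u^{-2}}2\sin2\vp\Big)\sin2\vp\,d\vp=u^2+u^{-2}-2=J_\Phi(u).
\]
Hence
\begin{equation}\label{quad}
\int_{-2}^2(4-x^2)\rho\,dx=\sum_j\E J_\Phi(\xi_j)+O(\delta\ve+\ve^{5/3}),
\end{equation}
and \eqref{Fexp} follows. The last assertion of Theorem~\ref{ent} follows from Lemma~\ref{small}.
\end{proof}

\begin{remark}\label{L1sharp}
Take $u=2$ and $q$ small in the example used for Proposition~\ref{sharp}. Then $\ve\asymp q$ and $\sum_j\E J_\Phi(\xi_j)=9q/4$. By \eqref{quad}, $\int|\rho|\ge c\ve$. So the order of \eqref{L1} is best possible for every $m$.
\end{remark}

\begin{lemma}\label{Fnu}
Lemma~\ref{Dnu} remains true with $\Phi(\nu_k)-1$ and $\Phi_j$ in place of $D(\nu_k)$ and $D_j$.
\end{lemma}

\begin{proof}
We have
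\[
\Phi(\nu_k)=\frac1{3r^2}\int(3-U_2)V^3p_w\,dx .
\]
This is analytic in $k$, invariant under reflection, and minimal at $k=0$. The structure of the series follows as in Lemma~\ref{Dnu}. By orthonormality and the relation $U_1U_l=U_{l-1}+U_{l+1}$,
\[
r^2\Phi(\nu_k)=1-\beta_2+2\beta_1^2+2\beta_2^2-2\beta_1\beta_3+\beta_1^2\beta_2+O(h^6).
\]
Multiplying by $r^{-2}=1+\beta_2-\beta_1^2$, we get
\[
\Phi(\nu_k)=1+(\beta_3-\beta_1)^2+\beta_2^2+4\beta_1^2\beta_2-2\beta_1^4+O(h^6).
\]
Now \eqref{beta} gives $\Phi_1$ and $\Phi_2$.
\end{proof}

\section{Proof of Theorem~\ref{iff}}

We give the argument for $D$, with $J=J_D$. It applies without change to $\Phi-1$, with $J=J_\Phi$. Put
\begin{equation}\label{Theta}
\Theta_n=n\,\E J(X/\sqrt n)=n\int_1^\infty J'(u)\,\PP(|X|>u\sqrt n)\,du .
\end{equation}
In both cases $0\le J'(u)\le2u$ for $u\ge1$, and $J(u)\ge cu^2$ for $|u|\ge2$. Therefore
\begin{equation}\label{low}
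\Theta_n\ge c\,\E\big[X^2;|X|>2\sqrt n\big]\ge cn\,\PP(|X|>2\sqrt n).
\end{equation}

\begin{lemma}\label{step}
Let $q>2$, and let $\E|X|^{q'}<\infty$ for all $0<q'<q$. Then, for some $\vartheta>0$,
\[
D(\mu_n)=\sum_{1\le j\le(q-2)/2}D_jn^{-j}+\Theta_n+O(n^{-(q-2)/2-\vartheta}).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{ent} with the integer $m$ for which $m<q\le m+1$. For $m\le q'<q$ we have $\psi(u)\le|u|^{q'}$, and so $\eta_n=O(n^{-(q'-2)/2})$. If $q'$ is close to $q$, the remainder $O(\eta_n^{1+1/m})$ has the required order. By Lemma~\ref{Dnu}, $D(\nu_k)$ is a convergent power series in $1/n$. For $j\le(q-2)/2$ we have $2j+1\le m$, so its $j$th coefficient is $D_j$ evaluated at the cumulants of $\mu$. The remaining terms are absorbed in the error.
\end{proof}

Suppose that $\PP(|X|>x)=O(x^{-s})$. Then Lemma~\ref{step} applies with $q=s$, and \eqref{Theta} gives $\Theta_n=O(n^{-(s-2)/2})$. If $x^s\PP(|X|>x)\to\alpha\ge0$, dominated convergence gives
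\[
n^{(s-2)/2}\Theta_n\to\alpha\int_1^\infty J'(u)u^{-s}du .
\]
Since $J_D'=u-2u^{-1}+u^{-3}$ and $J_\Phi'=2u-2u^{-3}$, the integral equals $8/(s(s^2-4))$ for $J_D$ and $8/(s^2-4)$ for $J_\Phi$. This proves the last assertion of the theorem. It also proves that (i) implies (ii) and (iii), in both versions.

Conversely, assume (ii) with $O$ in place of $o$. We first show that $X$ has a finite moment of some order greater than $2$. This is assumed if $N\ge1$. If $N=0$, use Theorem~\ref{ent} with $m=2$. Then $\nu_k=\mu_w$ and $\eta_n=\E[X^2\min\{1,|X|/\sqrt n\}]\to0$, and we get
\[
\Theta_n\le Cn^{-(s-2)/2}+C\eta_n^{3/2}.
\]
Split the expectation defining $\eta_{16n}$ at $|X|=2\sqrt n$ and use \eqref{low}. For large $n$,
\[
\eta_{16n}\le\tfrac12\eta_n+\E\big[X^2;|X|>2\sqrt n\big]\le\tfrac34\eta_n+Cn^{-(s-2)/2}.
\]
So $\eta_{16^j}$ decays geometrically in $j$. Since $16^j\,\PP(|X|>4^j)\le\eta_{16^j}$, a moment of order greater than $2$ is finite.

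Hence $q=\sup\{q'\le s:\E|X|^{q'}<\infty\}$ exceeds $2$. Suppose that $q<s$. Comparing (ii) with Lemma~\ref{step}, we find $\Theta_n=O(n^{-(q-2)/2-\vartheta'})$ for some $\vartheta'>0$. By \eqref{low} and monotonicity of the tail, $\PP(|X|>x)=O(x^{-q-2\vartheta'})$. This contradicts the definition of $q$.

Therefore $q=s$. By Lemma~\ref{step}, the remainder in (ii) equals $\Theta_n+o(n^{-(s-2)/2})$. Now \eqref{low} gives (i), with $o$ or $O$ according to the version of (ii) assumed.\qed

\end{document}
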